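\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thmglobal}{Theorem}
\newtheorem{corglobal}[thmglobal]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}\,}
\newcommand{\ldim}{\underline{\dim}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title[Escaping orbits over toral translations]{Escaping orbits and dissipative Maharam measures for cylinder maps over typical toral translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat and Fayad asked whether the discrepancy sums of a family of polyhedra can tend to infinity along some orbit of a typical translation of $\T^d$. On the circle this is impossible. We show that the answer is positive for grid partitions in every dimension $d\geq 2$, apart from finitely many rational values of the widths. When some width is irrational, the escaping set has Hausdorff dimension exactly $d-1$. The proof locates a transition for product conformal measures: they are conservative when their dimension is above $d-1$ and totally dissipative when it is below. It follows that the Aaronson--Nakada--Sarig--Solomyak classification of invariant Radon measures does not extend to typical translations of $\T^2$.
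\end{abstract}

\maketitle

\section{Introduction}

Over an irrational rotation of the circle, the Birkhoff sums of a step function of mean zero cannot tend to infinity at any point. The Denjoy--Koksma inequality brings them back to a fixed bounded set at every continued fraction denominator. In higher dimension this inequality is not available, and much less is known about individual orbits.

Let $\alpha\in\T^d=\R^d/\Z^d$. For a function $A$ on $\T^d$ and $n\geq0$ put
\[A_n(x)=\sum_{k=0}^{n-1}A(x+k\alpha),\qquad A_{-n}(x)=-A_n(x-n\alpha).\]
These sums describe the orbits of the \textbf{cylinder map} $(x,y)\mapsto(x+\alpha,y+A(x))$. The \textbf{discrepancy cocycle} of polyhedra $P_1,\dots,P_m\subset\T^d$ is the vector
$A=(\one_{P_j}-|P_j|)_{1\leq j\leq m}$, and its \textbf{escaping set} is
\[\cE=\{x\in\T^d: |A_n(x)|\to\infty\ \text{ as } n\to+\infty\}.\]
For almost every $\alpha$ the cylinder map is recurrent, so $\cE$ has measure zero. In the section on recurrence of their survey \cite{DF}, Dolgopyat and Fayad ask whether $\cE$ can nevertheless be non-empty for such $\alpha$.

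We approach this through singular measures. For a real function $\Phi$, a probability measure $\nu$ on $\T^d$ is \textbf{$\Phi$-conformal} if
\begin{equation}\label{eq:conformal}
\nu(E+n\alpha)=\int_E e^{-\Phi_n}\,\ud\nu\qquad\text{for all Borel sets $E$ and all $n\in\Z$.}
\end{equation}
If $\nu$ is $t\psi$-conformal for some $t\in\R$, the \textbf{Maharam measure} $\ud\nu(x)\,e^{ty}\,\ud y$ is invariant under the cylinder map of $\psi$. By Hopf's criterion \cite[\S1.3]{Aa}, the dissipative part of $\nu$ is the set where $\sum_{n\geq0}e^{-\Phi_n}$ converges. A dissipative conformal measure therefore produces escaping points.

\subsection{Known results}
\begin{enumerate}
\item Recurrence for almost every $\alpha$ is discussed in \cite{CC09} and \cite{DF}. In \cite{CC09} Chevallier and Conze also construct special $\alpha\in\T^2$ over which a vector-valued step cocycle is transient. Their later paper \cite{CC25} studies recurrence and ergodicity over $\T^2$ with respect to Lebesgue measure.
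\item In every dimension there are orbits whose sums stay in a half-space, by a lemma of Peres \cite{Pe}. Ralston \cite{Ra} studied the dimension of the set of such points on the circle. These orbits need not escape, and on the circle they never do.
\item Continuous cocycles with escaping orbits go back to Besicovitch. Fr\k{a}czek and Lema\'nczyk \cite{FL} and Dymek \cite{Dy} constructed them over arbitrary minimal translations and estimated the dimension of the escaping set. Yoccoz \cite{Yo} showed that the Denjoy--Koksma inequality fails on $\T^2$ even for analytic functions. In these works the cocycle is built to fit $\alpha$.
\item Aaronson, Nakada, Sarig and Solomyak \cite{ANSS} classified the ergodic invariant Radon measures of cylinder maps of intervals on the circle. The only ones that occur in their classification are Maharam measures.
\end{enumerate}
To our knowledge, no fixed family of polyhedra was known to have an escaping point for almost every $\alpha$.

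\subsection{Our results}
A \textbf{box} is a product of half-open arcs, where a factor may be the whole circle. Cut each of the $d$ coordinate circles into at least two such arcs. The resulting boxes form a \textbf{grid}, and the lengths of the arcs are its \textbf{widths}.

\begin{thmglobal}\label{thm:main}
There are a finite set $F\subset\Q$ and an integer $d_0$ with the following property. Let $A$ be the discrepancy cocycle of a grid in $\T^d$, $d\geq2$. Then for almost every $\alpha\in\T^d$:
\begin{enumerate}[(I)]
\item If some width lies outside $F$, or if $d\geq d_0$, then uncountably many points $x$ satisfy
\begin{equation}\label{eq:speed}
\liminf_{|n|\to\infty}\frac{|A_n(x)|}{\log|n|}>0.
\end{equation}
\item If some width is irrational, then $\cE$ and the set of points satisfying \eqref{eq:speed} both have Hausdorff dimension $d-1$.
\end{enumerate}
\end{thmglobal}

Part (I) and the lower bound in (II) pass to any partition into polyhedra that refines such a grid. The upper bound in (II) holds for every finite family of boxes (Proposition \ref{prop:upper}).

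Theorem \ref{thm:main} comes from a criterion in terms of dimension. For a probability measure $\nu$ let
\[\udim\nu=\operatorname*{ess\,sup}_x\,\limsup_{r\to0}\frac{\log\nu(B(x,r))}{\log r},\qquad
\ldim\nu=\operatorname*{ess\,inf}_x\,\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r}.\]
Fix arcs $I_1,\dots,I_d$ with lengths in $(0,1)$, and numbers $t_1,\dots,t_d\in\R$. Put $\phi_i=\one_{I_i}-|I_i|$. The rotation by $\alpha_i$ has a unique $t_i\phi_i$-conformal measure $\nu_i$ (section \ref{sec:background}). Then
\begin{equation}\label{eq:product}
\nu=\nu_1\otimes\dots\otimes\nu_d\quad\text{is conformal for}\quad\Phi(x)=\sum_{i=1}^dt_i\phi_i(x_i).
\end{equation}

\begin{thmglobal}\label{thm:dichotomy}
For almost every $\alpha\in\T^d$ the measure \eqref{eq:product} satisfies:
\begin{enumerate}[(I)]
\item If $\udim\nu<d-1$, then $\nu$ is totally dissipative. Moreover, for every $\eta<d-1-\udim\nu$,
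\[\sum_{n\neq0}|n|^{\eta}e^{-\Phi_n(x)}<\infty\qquad\text{for $\nu$-almost every $x$.}\]
\item If $\ldim\nu>d-1$, then $\nu$ is conservative.
\end{enumerate}
\end{thmglobal}

Both cases occur. By Proposition \ref{prop:dim}, case (II) holds when all the $|t_i|$ are small. Case (I) holds when $|I_1|\notin F$ and $|t_1|,|t_2|$ are large. This also has consequences for scalar cocycles.

\begin{corglobal}\label{cor}
Let $d=2$ and $|I_1|\notin F$. For almost every $\alpha\in\T^2$:
\begin{enumerate}[(I)]
\item The cylinder map of $\psi(x)=\phi_1(x_1)+\phi_2(x_2)$ has uncountably many ergodic invariant Radon measures that are carried by single orbits. None of them is a Maharam measure.
\item There are piecewise linear circle homeomorphisms $f_1,f_2$, each with two breaks and with rotation numbers $\alpha_1,\alpha_2$, such that $f_1\times f_2$ is minimal and is totally dissipative for Lebesgue measure.
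\item There is a single finite union of boxes, depending on $\alpha$, whose scalar discrepancy cocycle has an escaping point.
\end{enumerate}
\end{corglobal}

We do not answer the question of Dolgopyat and Fayad for all polyhedra. Some restriction is needed, since a single strip $I\times\T$ has no escaping point. The case of one fixed rectangle remains open, and we do not know whether $F$ can be taken to be empty.

\subsection{Structure of the paper}
Section \ref{sec:idea} describes the argument informally, and section \ref{sec:background} collects the facts that we quote. Sections \ref{sec:towers} and \ref{sec:dim} are about the circle.
\begin{itemize}
\item In section \ref{sec:towers} we compare conformal measures with finite sums along orbits.
\item In section \ref{sec:dim} we use these sums to estimate dimensions.
\end{itemize}
Sections \ref{sec:trans} and \ref{sec:proofs} pass to the torus.
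\begin{itemize}
\item In section \ref{sec:trans} we prove a transversality estimate and the first part of Theorem \ref{thm:dichotomy}.
\item In section \ref{sec:proofs} we bound the escaping set from above and finish the proofs.
\end{itemize}

\section{Idea of the proof of Theorem \ref{thm:main}}\label{sec:idea}

\subsection{Why the threshold is $d-1$}
Suppose that $\nu$ has dimension $D$ and that $x$ is typical. The sum $\Phi_n$ is nearly constant on the ball of radius about $1/n$ around $x$. So if $\Phi_n(x)$ is not large, conformality forces the ball of the same radius around $x+n\alpha$ to have mass at least about $n^{-D}$. Such balls cover a proportion of at most about $n^{D-d}$ of the torus. If $n\alpha$ were a random vector independent of $\nu$, these events would have summable probabilities for $D<d-1$.

The difficulty is that $\nu$ depends on $\alpha$. At scale $r$, however, $\nu$ is determined up to constants by knowing $\alpha$ to precision $r^2$. Within that precision $n\alpha$ still moves by $nr^2$, which is much larger than $r$ when $r\gg1/n$. Averaging over this motion replaces the scale $r$ by $nr^2$, and a bounded number of such steps leads from $r=n^{-1+\theta}$ to scale one. Averaging over a parameter in this way is in the spirit of Kaufman's proof \cite{Ka} of Marstrand's projection theorem.

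\subsection{How to get below the threshold}
For large $t_1$ the measure $\nu_1$ concentrates where the Birkhoff sums are close to their minimum. When $|I_1|$ is irrational, two passages through the same Rokhlin tower rarely take place at nearly the same level. Hence there are few near-minima, and $\nu_1$ has dimension close to $0$. For small $t_2\neq0$ the measure $\nu_2$ has dimension slightly less than $1$. Taking Lebesgue measure in the other coordinates gives a measure of dimension just below $d-1$.

\section{Background and definitions}\label{sec:background}

We write $\|\cdot\|$ for the distance to the nearest integer. Norms of vectors are sup norms and balls are closed, so a ball in $\T^d$ is a product of arcs. In particular, for a product measure,
\begin{equation}\label{eq:dimprod}
\udim\nu\leq\sum_i\udim\nu_i,\qquad\ldim\nu\geq\sum_i\ldim\nu_i.
\end{equation}
We will use the standard fact that $\nu(E)=0$ whenever $\dim_HE<\ldim\nu$.

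Until section \ref{sec:transtorus} we work on the circle. Let $\alpha$ be irrational and let $I$ be a half-open arc of length $\beta\in(0,1)$. Write $S_n$ for the Birkhoff sums of $\phi=\one_I-\beta$. Note that
\begin{equation}\label{eq:mod1}
S_n(x)\equiv-n\beta\pmod 1,\qquad\text{so that}\quad|S_n(x)|\geq\|n\beta\|.
\end{equation}

\subsection{Continued fractions and towers}
Let $a_j$ be the partial quotients of $\alpha$ and $p_j/q_j$ its convergents. We have $q_{j+2}\geq2q_j$ and $|q_j\alpha-p_j|<1/q_{j+1}$. Also $\|k\alpha\|>\|q_j\alpha\|$ for $0<k<q_j$. The Denjoy--Koksma inequality \cite{He} gives $|S_{q_j}|\leq2$.

The \textbf{itinerary} of an orbit segment is the sequence of values of $\phi$ along it. For $j\geq2$ let $K_j$ be the half-open arc around $0$ with endpoints $q_{j-1}\alpha$ and $q_j\alpha$. The first return time to $K_j$ equals $q_{j-1}$ on one subarc and $q_j$ on the rest, and the two Rokhlin towers partition the circle. Each endpoint of $I$ lies in a single floor. Hence the segments between consecutive visits to $K_j$ have at most four different itineraries.

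For almost every $\alpha$, L\'evy's theorem gives
\begin{equation}\label{eq:levy}
\frac{\log q_j}{j}\to\frac{\pi^2}{12\log2}\in(1,2).
\end{equation}
For $L\geq1$ put $\sigma_j=3\prod_{i=j}^{j+L}(a_i+1)$, so that $\sigma_j\geq3q_{j+L}/q_{j-1}$. The function $\log a_1$ is integrable for the Gauss measure. By the ergodic theorem, for every $L$ there is therefore $Q=Q(L)\geq3$ such that for almost every $\alpha$
\begin{equation}\label{eq:gauss}
\limsup_{J\to\infty}\frac1J\sum_{j\leq J,\ \sigma_j>Q}\log\sigma_j\leq\frac1L.
\end{equation}
Finally, for every $\eps>0$, almost every $\alpha\in[0,1]$ belongs for some $\kappa>0$ to
\[\cD(\eps,\kappa)=\{\alpha\in[0,1]:\|k\alpha\|\geq\kappa k^{-1-\eps}\text{ for all }k\geq1\}.\]

\subsection{Resonances with the length of the arc}
Call $j$ \textbf{$(Q,\delta)$-resonant} if $\|(aq_{j-1}+bq_j)\beta\|<\delta$ for some integers $0\leq a,b\leq Q$, not both zero. The next lemma is proved in Appendix \ref{app}.

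\begin{lemma}\label{lem:res}
Given $Q\geq1$ and $\eps>0$, there are $\delta>0$ and $k_0$ with the following property. If $\beta$ is irrational, or rational with denominator at least $k_0$, then for almost every $\alpha$ the $(Q,\delta)$-resonant indices have upper density at most $\eps$.
\end{lemma}

\begin{lemma}\label{lem:half}
There is an absolute constant $\delta_0>0$ such that, for every $\beta\in(0,1)$ and almost every $\alpha$, the set $\{j:\|q_j\beta\|\geq\delta_0\}$ has lower density at least $1/2$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:res} with $Q=1$ and $\eps=1/2$, and let $\delta_0=\min(\delta,1/k_0)$. It remains to consider rational $\beta$ with denominator $k<k_0$. Then $k$ divides at most one of $q_j,q_{j+1}$, and $\|q\beta\|\geq1/k$ whenever $k\nmid q$.
\end{proof}

\subsection{Two quoted theorems}
\begin{thm}[\cite{CG}, {\cite[\S1]{ANSS}}]\label{thm:exists}
For every irrational $\alpha$, every arc $I$ and every $t\in\R$ there is a unique $t\phi$-conformal probability measure on $\T$. It has no atoms.
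\end{thm}
We denote this measure by $\nu_{\alpha,t}$, or by $\nu_\alpha$ when $t$ is fixed. For $t=0$ it is Lebesgue measure.

\begin{thm}[Schmidt \cite{Sch}]\label{thm:schmidt}
For almost every $\alpha\in\T^d$, uniformly over all boxes $P$,
\[\#\{0\leq k<N:k\alpha\in P\}=N|P|+O\big((\log N)^{d+2}\big).\]
\end{thm}

\section{Conformal measures and sums along orbits}\label{sec:towers}

For an orbit segment of length $M$ starting at $x$, define
\[Z(x,M;t)=\sum_{k=0}^{M-1}e^{-tS_k(x)},\qquad\Gamma(M;t)=\sup_x\frac{Z(x,M;t/2)^2}{Z(x,M;t)}.\]
The first sum is the generating function of the levels that the segment visits. Recursions for such sums go back to Aaronson and Keane \cite{AK}. Composing them along Rokhlin towers, as we do in section \ref{sec:small}, is the technique of Tumarkin's level-counting cocycle \cite{Tu}.

In this section $C$ denotes constants that depend only on $t$, and $\asymp$ means equality up to such a factor.

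Let $p/q$ be in lowest terms. For $l\in\Z/q\Z$ put $\Delta_l=[l/q,(l+1)/q)$ and $\Delta_l^+=\Delta_{l-2}\cup\dots\cup\Delta_{l+2}$. Let $\tilde S_k=\sum_{i=0}^{k-1}\phi(ip/q)$, and define weights on $\Z/q\Z$ by
\[w(kp)=e^{-t\tilde S_k}\Big/\sum_{i=0}^{q-1}e^{-t\tilde S_i},\qquad0\leq k<q.\]
These weights do not involve $\alpha$.

\begin{lemma}\label{lem:compare}
Suppose that $|\alpha-p/q|\leq2q^{-2}$. Then:
\begin{enumerate}[a)]
\item $Z(x,q;t)\asymp w(l)^{-1}$ for $x\in\Delta_l^+$, and $\big(\sum_l\sqrt{w(l)}\big)^2\leq C\,\Gamma(q;t)$.
\item $\nu_\alpha(\Delta_l)\leq Cw(l)$ and $w(l)\leq C\nu_\alpha(\Delta_l^+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $l=hp$ with $0\leq h<q$, and let $x\in\Delta_l^+$. For $0\leq i<q$ the point $x+i\alpha$ is within $5/q$ of $(h+i)p/q$. The latter points are distinct multiples of $1/q$, and at most $22$ of them lie within $5/q$ of an endpoint of $I$. Hence
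\[|S_k(x)-(\tilde S_{h+k}-\tilde S_h)|\leq22\qquad(0\leq k\leq q).\]
Since also $|\tilde S_{k+q}-\tilde S_k|\leq1$, this gives the first claim in (a). Taking $x=0$ and $h=0$, for both $t$ and $t/2$, gives the second.

By \eqref{eq:conformal} and (a), every Borel set $E\subset\Delta_l^+$ satisfies
\[\sum_{k=0}^{q-1}\nu_\alpha(E+k\alpha)=\int_EZ(x,q;t)\,\ud\nu_\alpha(x)\asymp\frac{\nu_\alpha(E)}{w(l)}.\]
For $0\leq k<q$ we have $\Delta_l+k\alpha\subset\Delta_{l+kp}^+$ and $\Delta_l^++k\alpha\supset\Delta_{l+kp}$. So the left-hand side is at most $5$ for $E=\Delta_l$, and at least $1$ for $E=\Delta_l^+$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\alpha,\alpha'$ be irrational numbers within $2q^{-2}$ of $p/q$. Then for all $x$ and $r$,
\[\nu_\alpha(B(x,r))\leq C\,\nu_{\alpha'}(B(x,r+3/q)).\]
Moreover $\alpha\mapsto\nu_\alpha$ is weak-* continuous on the irrationals.
\end{lemma}
\begin{proof}
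Sum the inequality $\nu_\alpha(\Delta_l)\leq C\nu_{\alpha'}(\Delta_l^+)$ over the arcs $\Delta_l$ that meet $B(x,r)$. The corresponding $\Delta_l^+$ lie in $B(x,r+3/q)$ and overlap at most five times.

Now let $\alpha^{(k)}\to\alpha$. Apply the inequality with the convergents of $\alpha$. It shows that any weak-* limit point of $\nu_{\alpha^{(k)}}$ has no atoms, because $\nu_\alpha$ has none. As $\phi$ has only two discontinuities, the limit is conformal for $\alpha$. It equals $\nu_\alpha$ by uniqueness.
\end{proof}

\begin{lemma}\label{lem:dimcrit}
Suppose that $\alpha$ satisfies \eqref{eq:levy}.
\begin{enumerate}[a)]
\item If $\Gamma(q_J;t)\leq q_J^D$ for all large $J$, then $\udim\nu_\alpha\leq D$.
\item If $\inf_xZ(x,q_J;t)\geq q_J^D$ for all large multiples $J$ of some $L$, then $\ldim\nu_\alpha\geq D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma \ref{lem:compare} with $p/q=p_J/q_J$. For (a), the union of the arcs with $\nu_\alpha(\Delta_l)\leq q^{-D-\eps}$ has measure at most
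\[q^{-(D+\eps)/2}\sum_l\sqrt{\nu_\alpha(\Delta_l)}\leq Cq^{-\eps/2}.\]
By Borel--Cantelli, almost every $x$ has $\nu_\alpha(B(x,1/q_J))\geq q_J^{-D-\eps}$ for all large $J$. For (b), every $x$ has $\nu_\alpha(B(x,1/q_J))\leq Cq_J^{-D}$ for the given $J$. In both cases we pass to all small radii using $\log q_{J+1}/\log q_J\to1$.
\end{proof}

\section{The dimension of conformal measures}\label{sec:dim}

\begin{prop}\label{prop:dim}
In each statement below, the conclusion holds for almost every $\alpha$ once $I$ and $t$ are fixed.
\begin{enumerate}[a)]
\item For every $\tau>0$ there is $c(\tau)>0$ such that $\udim\nu_{\alpha,t}\leq1-c(\tau)$ for every arc $I$ and every $|t|\geq\tau$.
\item For every $\eps>0$ there are $\tau_+$ and $k_0$ such that $\udim\nu_{\alpha,t}\leq\eps$ whenever $|t|\geq\tau_+$ and $|I|$ is irrational or has denominator at least $k_0$.
\item For every $\eps>0$ there is $\tau_->0$ such that $\ldim\nu_{\alpha,t}\geq1-\eps$ for every arc $I$ and every $|t|\leq\tau_-$.
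\end{enumerate}
\end{prop}

Replacing $I$ by its complement changes the sign of $\phi$. So we assume throughout that $t\geq0$.

\subsection{A uniform drop in dimension}
\begin{proof}[Proof of (a)]
Define
\[H(x,M)=\frac{Z(x,M;t/2)}{\sqrt{M\,Z(x,M;t)}}\leq1,\qquad H^*(N)=\sup_{x,\ M\geq N}H(x,M).\]
Cut a segment into consecutive pieces, where the $i$-th piece starts at time $n_i$ and has length $M_i$. Consider the probability vectors
\[\pi_i=\frac{M_i}{M},\qquad\pi_i'=\frac{e^{-tS_{n_i}(x)}Z(x+n_i\alpha,M_i;t)}{Z(x,M;t)}.\]
Directly from the definitions,
\begin{equation}\label{eq:hell}
\begin{split}
H(x,M)&=\sum_i\sqrt{\pi_i\pi_i'}\;H(x+n_i\alpha,M_i)\\
&\leq\Big(1-\frac12\sum_i\big(\sqrt{\pi_i}-\sqrt{\pi_i'}\big)^2\Big)\max_iH(x+n_i\alpha,M_i).
\end{split}
\end{equation}

Call $j$ useful if $q=q_j$ satisfies $q\geq110$ and $\|q\beta\|\geq\delta_0$. For such $j$ let $N=\lfloor q/10\rfloor\geq q/11$. We claim that
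\begin{equation}\label{eq:contract}
H^*(3q)\leq(1-\chi)H^*(N),\qquad\text{where }\chi=\tfrac1{132}\tanh^2(\tau\delta_0/4).
\end{equation}
By \eqref{eq:hell} it is enough to bound $H(x,M)$ for $3q\leq M<6q$.

The points $y$ with $\phi(y)\neq\phi(y+q\alpha)$ lie in two arcs of length $\|q\alpha\|$. Each of these arcs contains at most one point $x+k\alpha$ with $0\leq k<q$. So for some $n\in\{N,2N,3N\}$ the time intervals $[n,n+N)$ and $[n+q,n+q+N)$ have the same itinerary. Cutting at their endpoints gives five pieces, all of length at least $N$. For the second and fourth pieces,
\[\pi_2=\pi_4\geq\frac1{66},\qquad\frac{\pi_4'}{\pi_2'}=e^{-tS_q(x+n\alpha)}.\]
By \eqref{eq:mod1}, one of $\sqrt{\pi_2'},\sqrt{\pi_4'}$ is at least $e^{\tau\delta_0/2}$ times the other. So one of them differs from $\sqrt{\pi_2}$ by at least $\sqrt{\pi_2}\tanh(\tau\delta_0/4)$. Now \eqref{eq:hell} gives \eqref{eq:contract}.

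By Lemma \ref{lem:half}, for large $J$ we can choose at least $J/25$ useful indices below $J-12$ that are at least $12$ apart. If $j'\geq j+12$, then $q_{j'}\geq64q_j$, and so $\lfloor q_{j'}/10\rfloor\geq3q_j$. As $H^*$ is non-increasing, the inequalities \eqref{eq:contract} can be chained, and $H^*(q_J)\leq e^{-\chi J/25}$. By \eqref{eq:levy},
\[\Gamma(q_J;t)\leq q_JH^*(q_J)^2\leq q_J^{1-\chi/25}\]
for large $J$. Lemma \ref{lem:dimcrit} gives the claim with $c(\tau)=\chi/25$.
\end{proof}

\subsection{Large parameters}\label{sec:small}
\begin{proof}[Proof of (b)]
Fix $L>10/\eps$ and take $Q$ as in \eqref{eq:gauss}. Apply Lemma \ref{lem:res} with this $Q$ and with density $1/\log Q$ to obtain $\delta$ and $k_0$. Let $t\geq\tau_+=2/\delta$.

We measure levels from the minimum. Put
\[Y(x,M)=\sum_{k=0}^{M-1}e^{-\frac t2(S_k(x)-s)},\quad\text{where } s=\min_{0\leq k<M}S_k(x),\]
and let $Y^*(N)=\sup_{x,\,M\leq N}Y(x,M)\leq N$. Since $Z(x,M;t)\geq e^{-ts}$, we have $\Gamma(N;t)\leq Y^*(N)^2$.

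Cut a segment of length $M\leq q_{j+L}$ at its visits to $K_j$. This gives at most $\sigma_j$ pieces, each of length at most $q_j$. If $s_i$ is the minimum of $S_k(x)$ over the $i$-th piece, then
\begin{equation}\label{eq:pieces}
Y(x,M)\leq Y^*(q_j)\sum_ie^{-\frac t2(s_i-s)}.
\end{equation}
The last sum is always at most $\sigma_j$.

Call $j$ good if $\sigma_j\leq Q$ and $j$ is not $(Q,\delta)$-resonant. We claim that the sum is then at most $10$. The first and last pieces contribute at most $2$. The other pieces fall into at most four classes according to their itinerary. Two pieces in the same class start at times that differ by $n=aq_{j-1}+bq_j$, with $0\leq a,b\leq Q$ not both zero. Their minima differ by a value of $S_n$, and hence by at least $\delta$ in view of \eqref{eq:mod1}. So each class contributes at most $\sum_{i\geq0}e^{-i}<2$, which proves the claim.

Let $b_j=10$ for good $j$ and $b_j=\sigma_j$ otherwise. By \eqref{eq:pieces}, $Y^*(q_{j+L})\leq b_jY^*(q_j)$. Iterate this along each residue class modulo $L$, and average the logarithms over the $L$ classes. Since $Y^*$ is non-decreasing, we obtain
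\[\log Y^*(q_J)\leq O(1)+\frac1L\sum_{j<J}\log b_j.\]
The good indices contribute at most $J\log10$ to the sum. Those with $\sigma_j>Q$ contribute at most $J+o(J)$, by \eqref{eq:gauss}. The remaining indices are resonant and have $b_j\leq Q$, so they contribute at most $J+o(J)$. Hence $\log Y^*(q_J)\leq5J/L$ for large $J$. By \eqref{eq:levy} we get $\Gamma(q_J;t)\leq q_J^{10/L}$, and Lemma \ref{lem:dimcrit} applies.
\end{proof}

\subsection{Small parameters}
\begin{proof}[Proof of (c)]
Fix $L>3/\eps$, take $Q$ as in \eqref{eq:gauss}, and let $t\leq\tau_-=1/(2Q)$. Put $z_j=\inf_xZ(x,q_j;t)\geq1$ and $M=\lfloor q_{j+L}/q_j\rfloor$. Split a segment of length $q_{j+L}$ into $M$ blocks of length $q_j$ and a remainder. The Denjoy--Koksma inequality gives
\[z_{j+L}\geq z_j\sum_{i=0}^{M-1}e^{-2ti}.\]
If $\sigma_j\leq Q$, the sum is at least $M/e\geq q_{j+L}/(6q_j)$. In every case it is at least $1\geq q_{j+L}/(\sigma_jq_j)$. Multiply these bounds over $j=L,2L,\dots$ and use \eqref{eq:gauss} and \eqref{eq:levy}. For large multiples $J$ of $L$,
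\[\log z_J\geq\log q_J-\frac JL(\log6+1)-o(J)\geq\Big(1-\frac3L\Big)\log q_J.\]
We conclude by Lemma \ref{lem:dimcrit}.
\end{proof}

\section{Transversality and dissipativity}\label{sec:trans}

\subsection{Averaging over the rotation number}
Fix $I$ and $t$. Let $\lambda_\alpha$ be the distribution of the difference of two independent points with distribution $\nu_\alpha$. It is a symmetric probability measure, and
\begin{equation}\label{eq:lambda}
\lambda_\alpha(B(y,r))=\int\nu_\alpha(B(x+y,r))\,\ud\nu_\alpha(x).
\end{equation}
By Lemma \ref{lem:stable} this is a Borel function of $(\alpha,y)$. Its average over $y$ is $2r$ for $r\leq 1/2$. The next proposition says that little is lost by taking $y=n\alpha$ and averaging over $\alpha$ instead.

\begin{prop}\label{prop:trans}
For every $\theta\in(0,1/2)$ there is $\eps>0$ with the following property. For every $\kappa>0$ there is $C$ such that
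\[\int_{\cD(\eps,\kappa)}\lambda_\alpha\big(B(n\alpha,n^{\theta-1})\big)\,\ud\alpha\leq Cn^{2\theta-1}\qquad\text{for all }n\geq1.\]
\end{prop}
\begin{proof}
Choose an integer $h$ with $2^h\theta\geq1$. Let $\eps=\theta/(h+1)$ and $\cD=\cD(\eps,\kappa)$. Constants may now depend on $t,\theta,\kappa$, and we may assume that $n$ is large. For $n^{\theta-1}\leq r<1/4$ let $\cD_r\subset\R$ be the closed $r^2$-neighbourhood of $\cD$, and put
\[f(r)=\frac1r\int_{\cD_r}\lambda_\alpha(B(n\alpha,r))\,\ud\alpha.\]
We will show that
\begin{equation}\label{eq:rec}
f(r)\leq\begin{cases}Cn^\eps&\text{if }nr^2\geq1/8,\\ Cn^\eps f(2nr^2)&\text{if }nr^2<1/8.\end{cases}
\end{equation}

\medskip
First we freeze the measure. Partition $\R$ into intervals of length $r^2$, and let $U$ be one that meets $\cD_r$. All of $U$ lies within $2r^2$ of some $\alpha_0\in\cD$. Let $p/q$ be the last convergent of $\alpha_0$ with $q\leq1/(2r)$. Then every point of $U$ is within $2q^{-2}$ of $p/q$. The next denominator is larger than $1/(2r)$ and smaller than $\|q\alpha_0\|^{-1}\leq q^{1+\eps}/\kappa$. Hence $1/q\leq Cr^{1-\eps}$.

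Apply Lemma \ref{lem:stable} to each of the two variables in \eqref{eq:lambda} in turn, using Fubini's theorem in between. For irrational $\alpha,\alpha'\in U$ and every $y$ this gives
\[\lambda_\alpha(B(y,r))\leq C\lambda_{\alpha'}(B(y,r+6/q))\leq C\lambda_{\alpha'}(B(y,R)),\]
where $R$ is a constant multiple of $r^{1-\eps}$.

\medskip
Next we let $n\alpha$ move. The interval $nU$ has length $nr^2$ and contains $n\alpha'$. For a given $z\in\T$, the set of $y\in nU$ with $\|y-z\|\leq R$ has measure at most $2R(nr^2+1)$. It is empty unless $z\in B(n\alpha',nr^2+R)$. So for every irrational $\alpha'\in U$,
\begin{equation}\label{eq:oneinterval}
\begin{split}
\int_U\lambda_\alpha(B(n\alpha,r))\,\ud\alpha&\leq\frac Cn\int_{nU}\lambda_{\alpha'}(B(y,R))\,\ud y\\
&\leq CR\,\frac{nr^2+1}{nr^2}\;|U|\;\lambda_{\alpha'}\big(B(n\alpha',nr^2+R)\big).
\end{split}
\end{equation}

If $nr^2\geq1/8$, bound the last factor by $1$ and sum over $U$. This gives $f(r)\leq CR/r\leq Cn^\eps$.

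Suppose that $nr^2<1/8$, and let $r_+=2nr^2$. Since $nr\geq n^\theta$ and $\eps<\theta$, for large $n$ we have $R\leq nr^2$ and $r_+\geq2r$. So $nr^2+R\leq r_+$ and $U\subset\cD_{r_+}$. Average \eqref{eq:oneinterval} over $\alpha'\in U$ and sum over $U$. We obtain
\[rf(r)\leq C\frac{R}{nr^2}\,r_+f(r_+)=2CRf(r_+),\]
which completes the proof of \eqref{eq:rec}.

\medskip
Now iterate $r\mapsto r_+$ starting from $r=n^{\theta-1}$. Since $nr_+=2(nr)^2$, after $i$ steps we have $nr\geq n^{2^i\theta}$. The first case of \eqref{eq:rec} is therefore reached after at most $h$ steps. Hence $f(n^{\theta-1})\leq Cn^{(h+1)\eps}=Cn^\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}(I)}\label{sec:transtorus}
\begin{proof}
Let $\lambda$ be the product of the difference measures of $\nu_1,\dots,\nu_d$. It satisfies \eqref{eq:lambda} for $\nu$, and its $i$-th factor depends only on $\alpha_i$. By Proposition \ref{prop:trans}, the integral of $\lambda(B(n\alpha,n^{\theta-1}))$ over $\cD(\eps,\kappa)^d$ is at most $Cn^{2d\theta-d}$. Now $\sum n^{-1-d\theta}$ converges, $\kappa$ is arbitrary and $\lambda$ is symmetric. So for almost every $\alpha$ and every rational $\theta\in(0,1/2)$,
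\begin{equation}\label{eq:summable}
\sum_{n\neq0}|n|^{d-1-3d\theta}\,\lambda\big(B(n\alpha,|n|^{\theta-1})\big)<\infty.
\end{equation}
Fix such an $\alpha$, with every coordinate in $\bigcup_\kappa\cD(\eps,\kappa)$ for every $\eps>0$.

Given $\eta<d-1-\udim\nu$, choose $D>\udim\nu$ and a rational $\theta\in(0,1/2)$ with
\[\eta+(1+\theta)D\leq d-1-3d\theta.\]
The sets $G_k=\{x:\nu(B(x,\rho))\geq\rho^D\text{ for all }\rho\leq1/k\}$ increase to a set of full $\nu$-measure. Fix $k$. Let $|n|$ be large and put $\rho=|n|^{-1-\theta}$.

We have $\|l\alpha_i\|>2\rho$ for $0<l\leq|n|$. So each endpoint of $I_i$ lies in at most one of the arcs $B(x_i+l\alpha_i,\rho)$, as $l$ runs over the times that occur in $\Phi_n$. Hence $\Phi_n$ differs from $\Phi_n(x)$ by at most $2\sum|t_i|$ on $B(x,\rho)$. For $x\in G_k$, conformality gives
\[\nu\big(B(x+n\alpha,|n|^{\theta-1})\big)\geq\nu\big(B(x,\rho)+n\alpha\big)\geq C^{-1}e^{-\Phi_n(x)}|n|^{-(1+\theta)D}.\]
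Integrating over $G_k$ and using \eqref{eq:lambda},
\[\int_{G_k}|n|^\eta e^{-\Phi_n}\,\ud\nu\leq C|n|^{d-1-3d\theta}\,\lambda\big(B(n\alpha,|n|^{\theta-1})\big).\]
By \eqref{eq:summable}, the series $\sum|n|^\eta e^{-\Phi_n}$ converges $\nu$-almost everywhere on every $G_k$. Taking $\eta=0$ shows that $\nu$ is totally dissipative.
\end{proof}

\section{The escaping set}\label{sec:proofs}

\subsection{The upper bound}
\begin{prop}\label{prop:upper}
Let $A$ be the discrepancy cocycle of any $m$ boxes in $\T^d$. For almost every $\alpha$ we have $\dim_H\cE\leq d-1$.
\end{prop}
\begin{proof}
The set $\cE$ is contained in the union of the sets
\[E_k=\{x:|A_n(x)|\geq2d+1\text{ for all }n\geq k\},\qquad k\geq1.\]
Fix $k$ and $\eps>0$. Let $N$ be large, put $\rho=N^{-1-\eps}$, and let $V$ be the $\rho$-neighbourhood of $E_k$.

For almost every $\alpha$ and large $N$ we have $\|l\alpha_i\|>2\rho$ for $0<l\leq N$. So each of the at most $2d$ coordinate hyperplanes bounding a given box meets at most one ball $B(x+l\alpha,\rho)$ with $0\leq l<N$. For $n\leq N$, the sum $A_n$ therefore differs from $A_n(x)$ by at most $2d$ on $B(x,\rho)$. Hence $|A_n|\geq1$ on $V$ for $k\leq n\leq N$.

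Fix $y\in\T^d$. Consider the times $0\leq l<N$, in a single residue class modulo $k$, at which $y+l\alpha\in V$. The corresponding vectors $A_l(y)\in\R^m$ are at mutual distance at least $1$. By Theorem \ref{thm:schmidt} they have norm at most $N^\eps$. So the orbit of $y$ visits $V$ at most $k(3N^\eps)^m$ times before time $N$. Integrating over $y$ gives $|V|\leq3^mkN^{m\eps-1}$.

It follows that $E_k$ is covered by $O(\rho^{-d}N^{m\eps-1})$ balls of radius $\rho$. Thus $\dim_HE_k\leq d-(1-m\eps)/(1+\eps)$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(II)]
On the dissipative part of $\nu$ we have $\Phi_n\to+\infty$ as $n\to+\infty$. So this part lies in the escaping set of the $d$ boxes $\{x:x_i\in I_i\}$. By Proposition \ref{prop:upper} it has dimension at most $d-1<\ldim\nu$, and so it is $\nu$-null.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
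\begin{proof}
Choose one arc $I_i$ of the grid in each coordinate. Each function $\phi_i(x_i)$ is a sum of components of $A$, so $|\Phi_n|\leq C|A_n|$. Suppose that $\udim\nu<d-1$. Then Theorem \ref{thm:dichotomy}(I), with some $\eta>0$, gives
\begin{equation}\label{eq:logescape}
\Phi_n(x)\geq\eta\log|n|\quad\text{for all large $|n|$, for $\nu$-almost every $x$.}
\end{equation}
So \eqref{eq:speed} holds $\nu$-almost everywhere. Since $\nu$ has no atoms, it holds at uncountably many points. It remains to choose the $t_i$, using Proposition \ref{prop:dim} and \eqref{eq:dimprod}.

\medskip
For (I), let $c=c(1)$, and let $\tau_+$ and $k_0$ be given by Proposition \ref{prop:dim}(b) for $\eps=c/2$. Let $F$ be the set of rationals in $(0,1)$ with denominator less than $k_0$, and let $d_0=\lfloor1/c\rfloor+1$.

If $d\geq d_0$, take all $t_i=1$. Then $\udim\nu\leq d(1-c)<d-1$.

If some width is not in $F$, we may assume that it is $|I_1|$. For any $t_1\geq\tau_+$ and $t_2\geq1$, with the other $t_i$ equal to zero,
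\begin{equation}\label{eq:below}
\udim\nu\leq\frac c2+(1-c)+(d-2)<d-1.
\end{equation}

\medskip
For (II), assume that $|I_1|$ is irrational and fix $\eps>0$. By Proposition \ref{prop:dim}(c) we can choose $t_2>0$ with $\ldim\nu_2\geq1-\eps$. By (a) we have $\udim\nu_2\leq1-c(t_2)$. By (b) we can then choose $t_1$ with $\udim\nu_1\leq c(t_2)/2$. Let the other $t_i$ be zero. Then
\[d-1-\eps\leq\ldim\nu\leq\udim\nu<d-1.\]
The set of points satisfying \eqref{eq:speed} has full $\nu$-measure, so its Hausdorff dimension is at least $d-1-\eps$. Let $\eps\to0$ along a sequence. This set is contained in $\cE$, and Proposition \ref{prop:upper} gives the matching upper bound.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
\begin{proof}
Take $t_1=t_2=t=\max(\tau_+,1)$, so that $\Phi=t\psi$. By \eqref{eq:below} the measure $\nu$ is totally dissipative and satisfies \eqref{eq:logescape}.

For (I), let $x$ satisfy \eqref{eq:logescape}. The orbit of $(x,0)$ under the cylinder map meets every compact set in finitely many points. Counting measure on this orbit is thus an ergodic invariant Radon measure. Every non-zero vertical translation moves it to a disjoint orbit, so it is not a Maharam measure. Such points $x$ lie on uncountably many orbits.

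For (II), note that $\nu_i$ has no atoms and has full support, by minimality. So $h_i(x)=\nu_i([0,x))$ defines a homeomorphism of the circle. By \eqref{eq:conformal}, the map $f_i(y)=h_i(h_i^{-1}(y)+\alpha_i)$ has constant slope on $h_i(I_i)$ and on its complement. Such piecewise linear maps were studied by Herman \cite{He}. The homeomorphism $h_1\times h_2$ conjugates the translation by $\alpha$ to $f_1\times f_2$ and sends $\nu$ to Lebesgue measure. The translation is minimal for almost every $\alpha$.

For (III), we are free to choose the arcs, so take $|I_1|$ irrational and $|I_1|,|I_2|<1/2$. Let $P_0=I_1\times I_2$ and $P_1=(I_1\times\T)\cup(\T\times I_2)$. By minimality there is $k\geq1$ such that $P_0+k\alpha$ is disjoint from $P_1$. The set $P=P_1\cup(P_0+k\alpha)$ satisfies
\[\one_P-|P|=\psi+\one_{P_0+k\alpha}-\one_{P_0}.\]
Its discrepancy sums differ from $\psi_n$ by at most $k$, so they tend to infinity $\nu$-almost everywhere.
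\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:res}}\label{app}

Let $X$ be the space of affine unimodular lattices $\Lambda+\xi\subset\R^2$, with Haar probability measure $\mu$. Let $g_s=\mathrm{diag}(e^s,e^{-s})$. Put
\[\Lambda_\alpha=\{(l+n\alpha,n):l,n\in\Z\},\qquad x_\alpha=\Lambda_\alpha+(\beta,0).\]
We use the following theorem.

\begin{thm}[Fr\k{a}czek--Shi--Ulcigrai {\cite[Theorem 2.1]{FSU}}]
Let $\varphi:[0,1]\to\R$ be a $C^1$ function such that, for every rational line in $\R^2$, the set of $\alpha$ with $(\alpha,\varphi(\alpha))$ on that line has measure zero. Then for almost every $\alpha$ the forward $g_s$-orbit of $\Lambda_\alpha+(\varphi(\alpha),0)$ equidistributes with respect to $\mu$.
\end{thm}

For irrational $\beta$ this applies with $\varphi\equiv\beta$.

If $\beta$ is rational with denominator $k$, then $x_\alpha$ lies in the set $X_k$ of affine lattices for which $\xi$ has order exactly $k$ modulo $\Lambda$. This set is a single $\mathrm{SL}_2(\R)$-orbit. Its invariant probability measure $\mu_k$ is ergodic for $g_s$. The set of generic points is invariant under lower triangular matrices, and $\alpha\mapsto x_\alpha$ is an orbit of the upper unipotent group. By Fubini's theorem, $x_\alpha$ is generic for $\mu_k$ for almost every $\alpha$.

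The points of order exactly $k$ equidistribute in $\T^2$ as $k\to\infty$. Indeed there are at least $6k^2/\pi^2$ of them, while by M\"obius inversion the sum of a fixed non-trivial character over them is bounded. Hence $\mu_k\to\mu$ weakly.

\begin{proof}[Proof of Lemma \ref{lem:res}]
For $v\in\Lambda$, the number $\det(\xi,v)$ is well defined modulo $1$, and it is preserved by $\mathrm{SL}_2(\R)$. Let $X(\delta)$ be the closed set of affine lattices that have a non-zero $v\in\Lambda$ with
\[|v|\leq4Q\qquad\text{and}\qquad\|\det(\xi,v)\|\leq\delta.\]
As $\delta\to0$ we have $\mu(X(\delta))\to\mu(X(0))=0$. Choose $\delta$ with $\mu(X(\delta))<\eps/10$. Then choose $k_0$ such that $\mu_k(X(\delta))<\eps/10$ for all $k\geq k_0$. For $\beta$ as in the lemma and almost every $\alpha$, the set of times $s\geq 0$ with $g_sx_\alpha\in X(\delta)$ has upper density at most $\eps/10$.

Suppose that $j$ is $(Q,\delta)$-resonant, with coefficients $a,b$. The vector
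\[v=a\,(q_{j-1}\alpha-p_{j-1},\,q_{j-1})+b\,(q_j\alpha-p_j,\,q_j)\in\Lambda_\alpha\]
is non-zero, and $\det((\beta,0),v)=(aq_{j-1}+bq_j)\beta$. For $q_j\leq e^s<2q_j$ we have $|g_sv|\leq4Q$. So $g_sx_\alpha\in X(\delta)$ throughout this time interval, which has length $\log2$. Since $q_{j+2}\geq2q_j$, every time $s$ belongs to at most two such intervals. By \eqref{eq:levy}, for large $J$ the number of resonant $j\leq J$ is at most
\[\frac{2}{\log2}\cdot\frac{\eps}{10}\cdot2J<\eps J.\qedhere\]
\end{proof}

\end{document}
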